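\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\F{\mathbb{F}_2}
\def\BB{\mathcal{B}}
\def\KK{\mathcal{K}}
\def\MM{\mathcal{M}}
\def\ZZ{\mathcal{Z}}
\DeclareMathOperator{\Prob}{Prob}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}

\begin{document}

\title[Twisted $C^*$-algebras of a single amenable group]{Twisted $C^*$-algebras of a single amenable group, and models of classifiable $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

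\begin{abstract}
We construct one amenable locally compact group $G$ whose twisted group $C^*$-algebras $C^*(G,\sigma)$ include every stable classifiable $C^*$-algebra whose traces vanish on $K_0$. This class contains all stable UCT Kirchberg algebras, as well as stably projectionless algebras with arbitrary $K$-groups and arbitrary trace simplices. For Kirchberg algebras, a totally disconnected group and cocycles with values $\pm1$ suffice. We deduce that a Kirchberg algebra is a direct summand of the $C^*$-algebra of a second countable amenable group if and only if it is stable and satisfies the UCT.
\end{abstract}

\maketitle

\section{Introduction}

\renewcommand*{\thethm}{\Alph{thm}}

The classification of simple nuclear $C^*$-algebras makes it possible to recognise an algebra from its $K$-theory and traces. This raises the question of which concrete constructions produce all the algebras in a classified family. For Kirchberg algebras satisfying the Universal Coefficient Theorem (UCT), Spielberg \cite{Spielberg} and Katsura \cite{Katsura} gave models based on graphs. Li \cite{Li} proved that every classifiable $C^*$-algebra comes from a twisted \'etale groupoid, and this has recently been sharpened in \cite{ES, IR}.

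It is harder to find models in which the groupoid comes from a group. Using directed graphs of groups, Wu \cite{Wu} realised each stable UCT Kirchberg algebra as a crossed product $C_0(X)\rtimes\Gamma$, where the space and the group are both built from the $K$-theory of the algebra. Buss and Kranz \cite{BK} deduced that the unital ones come from partial actions. Curda, Hua and Slutsky \cite{CHS} found crossed product models for $\mathcal O_\infty$ and for the Jiang--Su algebra $\ZZ$.

In this paper we show that the space can be dispensed with altogether, and that the group can be fixed in advance. The $C^*$-algebra of a non-trivial amenable group $G$ is never simple, so the objects to consider are the twisted group $C^*$-algebras $C^*(G,\sigma)$, where $\sigma$ is a scalar $2$-cocycle. These are the algebras of twisted groupoids with a single unit.

The classical results suggest that such algebras are rather special. If $G$ is discrete, then $C^*(G,\sigma)$ has a faithful tracial state. If $G$ is a connected Lie group, then its simple twisted algebras are stably isomorphic to $\C$ or to noncommutative tori \cite{Poguntke}. For any amenable $G$, the $K$-theory of $C^*(G,\sigma)$ is constant along homotopies of cocycles \cite{ELPW}. Some Kirchberg algebras do occur: the stabilised ring $C^*$-algebras of Cuntz and Li \cite{CL} are crossed products by affine actions on adele spaces, and the Fourier transform turns them into twisted group algebras. To our knowledge, however, no result on the range of such constructions was known.

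Our models also come from affine actions, on locally compact vector spaces over the field $\F$ with two elements. Section~\ref{sec:background} explains how these give twisted group algebras, and collects the results we quote. In Section~\ref{sec:point} we construct the basic building blocks. They are minimal affine actions $\Lambda\curvearrowright L$ of amenable groups for which $C_c(L,\Z)$ is a free $\Z\Lambda$-module of rank one. Where Bass--Serre theory would identify two sets by an HNN extension, we use a wreath product with $\Z$, which keeps the group amenable and the action affine.

In Section~\ref{sec:K} we use these blocks to delete an invariant open set from the $K$-theory of an affine action. This gives a Cantor set of affine actions which share one linear part and realise all pairs of $K$-groups. In Section~\ref{sec:Kirchberg} we make the actions minimal without changing the $K$-theory, and obtain the following strengthening of Wu's crossed product theorem.

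\begin{thm}[Theorem~\ref{thm:Kirchberg}] \label{thm:A}
There is a countable, torsion-free, elementary amenable group $\Gamma$, acting by automorphisms on the additive group $V=\F((t))$, with the following property. For every stable UCT Kirchberg algebra $A$ there are an affine action of $\Gamma$ on $V$ with this linear part, and a continuous $\{\pm1\}$-valued $2$-cocycle $\sigma$ on $\widehat V\rtimes\Gamma$, such that
\[ A\cong C_0(V)\rtimes\Gamma\cong C^*(\widehat V\rtimes\Gamma,\sigma). \]
\end{thm}

This determines which Kirchberg algebras come from amenable groups. In particular, the UCT problem is equivalent to asking whether every stable Kirchberg algebra does.

\begin{coro}[Corollary~\ref{coro:iff}]
For a Kirchberg algebra $A$, the following are equivalent:
\begin{enumerate}[(1)]
\item $A$ is stable and satisfies the UCT;
\item $A$ is a twisted group $C^*$-algebra of a second countable amenable locally compact group;
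\item $A$ is a direct summand of the untwisted $C^*$-algebra of such a group.
\end{enumerate}
\end{coro}

In Section~\ref{sec:traces} we show that the cocycle can encode an arbitrary simplex of traces as well. This gives our main result.

\begin{thm}[Theorem~\ref{thm:main}] \label{thm:C}
There is a second countable amenable locally compact group $G$ such that every stable classifiable $C^*$-algebra whose traces vanish on $K_0$ is isomorphic to $C^*(G,\sigma)$ for some continuous $2$-cocycle $\sigma\colon G\times G\to\T$.
\end{thm}

Besides the stable UCT Kirchberg algebras, this covers the stabilisations of the Razak--Jacelon algebra \cite{Jacelon} and of all the stably projectionless algebras classified by Gong and Lin in \cite{GL}. Every pair of countable abelian groups occurs, together with every metrisable Choquet simplex. Our models in Theorem~\ref{thm:C} carry a flow which scales all traces, so the method does not reach algebras whose traces pair non-trivially with $K_0$. For example, we do not know whether $\ZZ\otimes\KK$ is a twisted group $C^*$-algebra.

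Several of our tools have earlier sources. Restricted products were used to construct groups with unusual operator algebras in \cite{Blackadar, Suzuki}; see \cite{Vaes} for a surprising effect of cocycles on group von Neumann algebras. Computing $K$-theory from an invariant basis of projections is the method of Cuntz, Echterhoff and Li \cite{CEL}. Enlarging an action without changing its $K$-theory is also the strategy of \cite{CHS}, where it is done with acyclic groups. The passage from Kirchberg algebras to stably projectionless algebras through a flow is due to Kishimoto and Kumjian \cite{KK}, and prescribing simplices of KMS states through inductive limits goes back to \cite{BEH}.

\renewcommand*{\thethm}{\arabic{thm}}
\numberwithin{thm}{section}

\section{Background} \label{sec:background}

Section~\ref{subsec:classification} states the classification theorem that we use, and Section~\ref{subsec:crossed} records standard facts about crossed products. Section~\ref{subsec:affine} relates affine actions to twisted group algebras. Throughout, spaces and topological groups are second countable, locally compact and Hausdorff, and discrete groups are countable and amenable.

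\subsection{Classifiable $C^*$-algebras} \label{subsec:classification}

A $C^*$-algebra is \textit{classifiable} if it is simple, separable, nuclear and $\ZZ$-stable, and satisfies the UCT. A \textit{trace} is a densely defined, lower semicontinuous tracial weight. We write $\widetilde T(A)$ for the cone of traces on $A$, with the topology of pointwise convergence on the Pedersen ideal.

Suppose that $A$ is simple and separable, and let $a$ be a non-zero positive element of its Pedersen ideal. If $\widetilde T(A)\neq\{0\}$, then $\{\tau:\tau(a)=1\}$ is a base of $\widetilde T(A)$ and is a metrisable Choquet simplex \cite{TT}. Traces are bounded on $\overline{aAa}$, so they pair with $K_0(\overline{aAa})\cong K_0(A)$. We say that $A$ has \textit{zero pairing} if all traces vanish on $K_0(A)$.

\begin{thm} \label{thm:classification}
Let $A$ and $B$ be stable classifiable $C^*$-algebras with zero pairing. If $K_i(A)\cong K_i(B)$ for $i=0,1$, and $\widetilde T(A)\cong\widetilde T(B)$ as topological cones, then $A\cong B$.
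\end{thm}

When the cones are zero, the algebras are Kirchberg algebras \cite{Rordam}, and this is the Kirchberg--Phillips theorem \cite{Kirchberg, Phillips}. Otherwise it is \cite[Theorem~1.4]{GL}: the algebras have finite nuclear dimension by \cite{CE}, and the scale function in that theorem is infinite on every non-zero trace of a stable algebra.

\subsection{Crossed products} \label{subsec:crossed}

Let a discrete group $\Gamma$ act on a space $X$. We write $u_\gamma$ for the canonical unitary multipliers of $C_0(X)\rtimes\Gamma$, and $K_*(X,\Gamma)$ for its $K$-theory. This algebra is separable and nuclear, and satisfies the UCT \cite{Tu}, so the K\"unneth formula applies to it. It is simple if the action is minimal and topologically free \cite{AS}. If, in addition, every non-empty open set contains a compact open set $U$ with $\gamma U\subsetneq U$ for some $\gamma$, then it is purely infinite \cite[Theorem~9]{LS}.

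We call a $*$-homomorphism a \textit{$K$-equivalence} if it induces isomorphisms on $K_0$ and $K_1$. The Baum--Connes conjecture for amenable groups \cite{HK} and the going-down principle \cite{CEO} give the following; see \cite[Section~3]{CEL} for this formulation.

\begin{prop} \label{prop:down}
Let $\Gamma$ be a torsion-free amenable group, and let $\varphi\colon A\to B$ be an equivariant $K$-equivalence of separable $\Gamma$-$C^*$-algebras. Then $\varphi\rtimes\Gamma$ is a $K$-equivalence.
\end{prop}

\begin{defin}
A \textit{weight} on $\Gamma$ is a homomorphism $\chi\colon\Gamma\to(0,\infty)$. A Radon measure $\mu$ on $X$ is \textit{$\chi$-conformal} if $\mu(\gamma U)=\chi(\gamma)\mu(U)$ for all $\gamma\in\Gamma$ and all Borel sets $U$. We write $\MM(X,\chi)$ for the cone of these measures, including zero, with the vague topology. A measure is \textit{essentially free} if the fixed point set of every $\gamma\neq1$ is null.
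\end{defin}

For a minimal action, a non-zero conformal measure has full support. If such a measure is essentially free, the action is therefore topologically free.

\begin{remark} \label{rmk:products}
Minimality, topological freeness and essential freeness pass to product actions $\Gamma_1\times\Gamma_2\curvearrowright X_1\times X_2$. Suppose that $\MM(X_1,\chi_1)=\R_+\mu_1$, where $\mu_1$ may be zero. Then the conformal measures on $X_1\times X_2$ for the product weight are exactly the measures $\mu_1\times\mu_2$ with $\mu_2\in\MM(X_2,\chi_2)$. Indeed, if $\mu$ is conformal and $f_2\in C_c(X_2)_+$, then $f_1\mapsto\mu(f_1\otimes f_2)$ is a multiple of $\mu_1$.
\end{remark}

The next lemma is well known. We include the argument because our traces are unbounded.

\begin{lemma} \label{lemma:traces}
If every invariant Radon measure on $X$ is essentially free, then restriction to $C_c(X)$ is a bijection from $\widetilde T(C_0(X)\rtimes\Gamma)$ onto $\MM(X,1)$.
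\end{lemma}

\begin{proof}
Let $E$ be the canonical expectation onto $C_0(X)$. An invariant measure $\mu$ gives the trace $\mu\circ E$. Conversely, a trace $\tau$ is finite on the ideal generated by $C_c(X)$, and restricts to an invariant measure $\mu$.

Take $\gamma\neq1$ and $f\in C_c(X)_+$. Then $|\tau(fu_\gamma)|\leq\mu(f)$. If $\gamma$ moves the support of $f$ off itself, then $\tau(fu_\gamma)=\tau(f^{1/2}u_\gamma f^{1/2})=0$. Since the fixed point set of $\gamma$ is null, a partition of unity gives $\tau(fu_\gamma)=0$ for every $f$. Hence the bounded functionals $\tau(f\cdot f)$ and $(\mu\circ E)(f\cdot f)$ agree. Letting $f$ run through an increasing approximate unit gives $\tau=\mu\circ E$.
\end{proof}

\subsection{Affine systems} \label{subsec:affine}

By a \textit{vector space} we mean a locally compact abelian group $V$ with $2V=0$. Its characters take the values $\pm1$, so it is totally disconnected. An \textit{affine space} is a space $Y$ with a simply transitive continuous action of a vector space $V$, whose elements we call \textit{translations}. Affine maps are continuous, and affine subspaces are closed and non-empty.

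\begin{defin}
A \textit{box} is a compact open affine subspace. An \textit{affine system} $(Y,\Gamma)$ is an action of a countable elementary amenable group $\Gamma$ on an affine space $Y$ by affine homeomorphisms. It is \textit{torsion-free} if $\Gamma$ is. Its \textit{linear part} is the induced action $(\gamma,v)\mapsto\bar\gamma v$ of $\Gamma$ on the vector space $V$ of translations.
\end{defin}

Given a weight $\chi$, we write $Y\times_\chi\R$ for the space $Y\times\R$ with the action $\gamma(y,x)=(\gamma y,x+\log\chi(\gamma))$. Recall that $C^*(G,\sigma)$ is the universal $C^*$-algebra for strongly continuous maps $U$ from $G$ to unitary operators satisfying $U_gU_h=\sigma(g,h)U_{gh}$, when $\sigma$ is a continuous $2$-cocycle.

\begin{prop} \label{prop:Fourier}
Let $(Y,\Gamma)$ be an affine system, and let $G_0=\widehat V\rtimes\Gamma$ be the amenable group determined by its linear part.
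\begin{enumerate}[(1)]
\item There is a continuous $\{\pm1\}$-valued $2$-cocycle $\sigma$ on $G_0$ such that $C_0(Y)\rtimes\Gamma\cong C^*(G_0,\sigma)$.
\item For each weight $\chi$ there is a continuous $\T$-valued $2$-cocycle $\sigma$ on $G_0\times\R$ such that $C_0(Y\times_\chi\R)\rtimes\Gamma\cong C^*(G_0\times\R,\sigma)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose an origin in $Y$. In both cases $\Gamma$ acts on a locally compact abelian group $W$, namely $V$ or $V\times\R$, by maps $\gamma w=\bar\gamma w+b(\gamma)$. The linear part is trivial on $\R$, so $\widehat W\rtimes\Gamma$ is $G_0$ or $G_0\times\R$. Here $\gamma\cdot\xi=\xi\circ\bar\gamma^{-1}$ for $\xi\in\widehat W$.

Since $C_0(W)=C^*(\widehat W)$, a covariant representation is a pair of unitary representations $\pi$ of $\widehat W$ and $u$ of $\Gamma$ with
\[ u_\gamma\pi(\xi)u_\gamma^*=\overline{(\gamma\cdot\xi)(b(\gamma))}\,\pi(\gamma\cdot\xi). \]
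The formula $U_{(\xi,\gamma)}=\pi(\xi)u_\gamma$ identifies these pairs with the $\sigma$-representations of $\widehat W\rtimes\Gamma$, where
\[ \sigma\big((\xi,\gamma),(\eta,\delta)\big)=\overline{(\gamma\cdot\eta)(b(\gamma))}. \]
The Fourier transform in the variable $\xi$ therefore gives the isomorphism. If $W=V$, then $\sigma$ takes the values $\pm1$.
\end{proof}

Thus the linear part of an affine system determines the group, while the translation part and the weight affect only the cocycle.

\section{Affine systems with the $K$-theory of a point} \label{sec:point}

The aim of this section is the following theorem. We describe limits of affine systems in Section~\ref{subsec:limits} and prove the theorem in Section~\ref{subsec:identify}. In Section~\ref{subsec:blocks} we single out the two cases needed later.

\begin{thm} \label{thm:point}
Let $Q$ be a finite vector space, let $\mathcal A$ be a set of affine subspaces whose indicator functions form a basis of $\Z^Q$, and fix $B_0\in\mathcal A$. There are a minimal torsion-free affine system $(L,\Lambda)$, a box $N\subseteq L$ and an affine surjection $\rho\colon N\to Q$ such that, with $M=\rho^{-1}(B_0)$:
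\begin{enumerate}[(1)]
\item for each $B\in\mathcal A$ there is $\lambda\in\Lambda$ with $\rho^{-1}(B)=\lambda M$;
\item the family $(1_{\lambda M})_{\lambda\in\Lambda}$ is a basis of $C_c(L,\Z)$;
\item for every separable $\Lambda$-$C^*$-algebra $D$, the map $d\mapsto d\otimes1_M$ is a $K$-equivalence $D\to(D\otimes C_0(L))\rtimes\Lambda$; and
\item for every function $m\colon Q\to(0,\infty)$ there are a weight $\chi$ and a non-atomic, essentially free measure $\nu$ such that $\MM(L,\chi)=\R_+\nu$ and $\nu(\rho^{-1}(q))=m(q)$ for all $q\in Q$.
\end{enumerate}
\end{thm}

\subsection{Enlargements and limits} \label{subsec:limits}

All our systems are built by iterating one kind of step.

\begin{defin}
An \textit{enlargement} of an affine system $(Y,\Gamma)$ consists of an affine system $(Y',\Gamma')$ with $\Gamma\leq\Gamma'$, a $\Gamma$-invariant open affine subspace $O\subseteq Y'$, and a proper, $\Gamma$-equivariant affine surjection $\rho\colon O\to Y$.
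\end{defin}

Composing with $\rho$ and extending by zero embeds $C_0(Y)$ in $C_0(Y')$, and hence $C_0(Y)\rtimes\Gamma$ in $C_0(Y')\rtimes\Gamma'$. Preimages of boxes are boxes.

Consider a sequence of systems $(Y_n,\Gamma_n)$, each enlarged to the next by a map $\rho_n\colon O_n\to Y_n$. Put
\[ \widetilde Y_n=\{(y_k)_{k\geq n}: y_{k+1}\in O_k\text{ and }\rho_k(y_{k+1})=y_k\text{ for all }k\geq n\}. \]
This is an affine space, and its projection to $Y_n$ is a proper affine surjection. Forgetting the first coordinate identifies $\widetilde Y_n$ with an open affine subspace of $\widetilde Y_{n+1}$. So $Y=\bigcup_n\widetilde Y_n$ and $\Gamma=\bigcup_n\Gamma_n$ form an affine system, which we call the \textit{limit}. Every compact open subset of $Y$ is the preimage of a compact open subset of some $Y_n$. Therefore
\[ C_c(Y,\Z)=\varinjlim C_c(Y_n,\Z)\quad\text{and}\quad C_0(Y)\rtimes\Gamma=\varinjlim C_0(Y_n)\rtimes\Gamma_n. \]

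For the same reason, Radon measures $\mu$ on $Y$ correspond to sequences of Radon measures $\mu_n$ on $Y_n$ with $\mu_n=\mu_{n+1}\circ\rho_n^{-1}$, and $\mu$ is $\chi$-conformal exactly when every $\mu_n$ is. If all the $\mu_n$ are non-atomic, then so is $\mu$. The same holds for essential freeness, since a fixed point of $\gamma\in\Gamma_n$ in $\widetilde Y_n$ projects to a fixed point in $Y_n$.

An example is the \textit{restricted product} $\prod'_{i\in I}(Y_i,M_i)$ of countably many affine spaces $Y_i$ with respect to boxes $M_i$. It consists of the families $(y_i)$ with $y_i\in M_i$ for all but finitely many $i$, and it is the limit of the finite products.

\subsection{Identifying two boxes} \label{subsec:identify}

We keep track of the following data.

\begin{defin}
A \textit{basis} of an affine system $(Y,\Gamma)$ is a countable set $\BB$ of boxes such that:
\begin{enumerate}[(B1)]
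\item the family $(1_{\gamma B})_{(\gamma,B)\in\Gamma\times\BB}$ is a basis of $C_c(Y,\Z)$; and
\item every non-empty open set contains $\gamma B$ for some $\gamma\in\Gamma$ and $B\in\BB$.
\end{enumerate}
A measure on $Y$ is \textit{admissible} if it is non-atomic, essentially free, of full support, and conformal for some weight.
\end{defin}

\begin{lemma} \label{lemma:identify}
Let $\BB$ be a basis of $(Y,\Gamma)$, and let $M,M'\in\BB$ be distinct. There is an enlargement $(Y',\Gamma\wr\Z)$, with map $\rho$, such that:
\begin{enumerate}[(1)]
\item $\rho^{-1}(M')=t\rho^{-1}(M)$, where $t$ generates $\Z$;
\item the boxes $\rho^{-1}(B)$, $B\in\BB\setminus\{M'\}$, all belong to one basis of $(Y',\Gamma\wr\Z)$; and
\item every admissible measure on $Y$ equals $\mu'\circ\rho^{-1}$ for some admissible measure $\mu'$ on $Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M_n=M$ for $n\leq0$ and $M_n=M'$ for $n>0$, and let $Y'=\prod'_{n\in\Z}(Y,M_n)$. The group $\bigoplus_\Z\Gamma$ acts coordinatewise. Since $M_{n+1}=M_n$ for $n\neq0$, the shift $(ty)_n=y_{n+1}$ is an affine homeomorphism of $Y'$. This defines an action of $\Gamma\wr\Z=(\bigoplus_\Z\Gamma)\rtimes\Z$. We embed $\Gamma$ in the coordinate $0$, and put
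\[ O=\{y:y_n\in M_n\text{ for all }n\neq0\},\qquad\rho(y)=y_0. \]

Call $w\in\BB^\Z$ a \textit{word} if $w_n=M_n$ for all but finitely many $n$, and write $[w]$ for the box $\prod_nw_n$. The box $\rho^{-1}(B)$ corresponds to the word
\[ w^B=\cdots M\,M\,B\,M'\,M'\cdots, \]
with $B$ in position $0$. The shift takes $w^M$ to $w^{M'}$, which proves (1).

The group $C_c(Y',\Z)$ is the increasing union of the groups $\bigotimes_{|n|\leq k}C_c(Y,\Z)$, and the inclusions tensor with the basis elements $1_M$ and $1_{M'}$. Hence the functions $1_{g[w]}$, indexed by $g\in\bigoplus_\Z\Gamma$ and words $w$, form a basis of it. No word is periodic, because $M\neq M'$, so $\Z$ acts freely on the words. Any set of orbit representatives therefore satisfies (B1).

It also satisfies (B2). Indeed, a non-empty open set contains a product $\prod_nU_n$ of non-empty open sets with $U_n=M_n$ for almost all $n$, and we can apply (B2) for $\BB$ in the remaining coordinates. The words $w^B$ with $B\neq M'$ lie in different orbits, since they use different sets of letters. We may include them among the representatives, which proves (2).

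For (3), let $\mu$ be admissible with weight $\chi$, and put
\[ \mu'=\mu(M)\prod_{n\in\Z}\frac{\mu}{\mu(M_n)}. \]
This measure is non-atomic, has full support, and satisfies $\mu'\circ\rho^{-1}=\mu$. An element $g\in\bigoplus_\Z\Gamma$ scales it by $\prod_n\chi(g_n)$, and $t$ scales it by $\mu(M')/\mu(M)$. If $g\neq1$, then its fixed point set is null because $\mu$ is essentially free. If $k\neq0$, then a fixed point of $gt^k$ satisfies $y_0=g_0y_k$. This defines a null set by Fubini's theorem, because $\mu$ is non-atomic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Let $Y_1=Q\times\F^\N$, with the trivial group. For a finite binary string $s$, let $[s]\subseteq\F^\N$ be the set of sequences beginning with $s$. Consider the boxes
\[ B\times\F^\N\quad(B\in\mathcal A)\qquad\text{and}\qquad\{q\}\times[s0]\quad(q\in Q,\ s\text{ any finite string}). \]
Those of the first kind, together with those for which $s$ has length less than $k$, give a basis for the integer-valued functions on $Q\times\F^k$. So these boxes satisfy (B1), and they clearly satisfy (B2). Call this basis $\BB_1$.

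We now apply Lemma~\ref{lemma:identify} repeatedly, obtaining systems $(Y_n,\Gamma_n)$ with infinite bases $\BB_n$. We identify each box with its preimages at later stages, and always take $M=B_0\times\F^\N$. A member of $\BB_n$ stays in the basis until it is chosen as $M'$. The bases are countable, so a diagonal enumeration ensures that every member of every $\BB_n$ other than $M$ is eventually chosen. Let $(L,\Lambda)$ be the limit, let $N=\widetilde Y_1$, and let $\rho\colon N\to Q$ be the projection. The group $\Lambda$ is an increasing union of iterated wreath products of $\Z$, so it is torsion-free and elementary amenable.

In the limit, every member of every $\BB_n$ has the form $\lambda M$. This proves (1), and shows that the functions $1_{\lambda M}$ span $C_c(L,\Z)$. They are linearly independent because $M\in\BB_n$ for every $n$, so (2) holds. By (B2), every non-empty open subset of $L$ contains some $\lambda M$. These sets cover $L$ by (2), so the action is minimal.

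For (3) we follow \cite{CEL}. Consider the equivariant $*$-homomorphism
\[ D\otimes c_0(\Lambda)\to D\otimes C_0(L)\otimes\KK(\ell^2\Lambda),\qquad d\otimes\delta_\lambda\mapsto d\otimes1_{\lambda M}\otimes e_{\lambda,\lambda}. \]
It is a $K$-equivalence by (2), since $K_*(D\otimes C_0(L))=K_*(D)\otimes C_c(L,\Z)$. By Proposition~\ref{prop:down}, it induces a $K$-equivalence
\[ (D\otimes c_0(\Lambda))\rtimes\Lambda\to\big((D\otimes C_0(L))\rtimes\Lambda\big)\otimes\KK(\ell^2\Lambda). \]
The algebra $D\otimes\delta_1$ is a full corner of the domain, and on it the map is $d\otimes\delta_1\mapsto d\otimes1_M\otimes e_{1,1}$. This proves (3).

For (4), the product of $m$ with the Haar probability measure on $\F^\N$ is admissible on $Y_1$. By Lemma~\ref{lemma:identify}(3) it extends through all the stages. This gives a non-atomic, essentially free measure $\nu$ on $L$ with the required values, which is conformal for some weight $\chi$. By (2), a $\chi$-conformal measure is determined by its value on $M$.
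\end{proof}

\subsection{Gates and the lamp} \label{subsec:blocks}

The first case of Theorem~\ref{thm:point} that we need provides parallel boxes whose classes in $K$-theory and whose measures can be prescribed independently.

\begin{construction}[Gates] \label{con:gate}
Let $Q^+$ be a non-empty subset of a finite vector space $Q$, and fix $q_1\in Q^+$. Every two-point subset of $Q$ is an affine line. So we can apply Theorem~\ref{thm:point} to
\[ \mathcal A=\big\{\{q\}:q\in Q^+\big\}\cup\big\{\{q_1,q\}:q\notin Q^+\big\}. \]
We call the resulting system the \textit{gate} for $(Q,Q^+)$, and write $N(q)=\rho^{-1}(q)$. By part (3) with $D=\C$, its $K_1$-group vanishes and its $K_0$-group is $\Z$, generated by $[1_M]$. By part (1),
\begin{equation} \label{eq:gate}
[1_{N(q)}]=\begin{cases}1&\text{if }q\in Q^+,\\0&\text{if }q\notin Q^+.\end{cases}
\end{equation}
\end{construction}

The second case will supply minimality, pure infiniteness and $\ZZ$-stability. From now on, the symbols $L$, $\Lambda$ and $M$ without subscripts refer to it.

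\begin{construction}[The lamp] \label{con:lamp}
Let $Q=\F^2$, and let $\mathcal A$ consist of
\[ B_0=Q,\quad B_1=\{00,01\},\quad B_2=\{00,10\},\quad B_3=\{11\}. \]
The indicator functions form a basis, since $1_{\{00\}}=1_{B_1}+1_{B_2}+1_{B_3}-1_Q$. We call the resulting system $(L,\Lambda)$ the \textit{lamp}. Write $\rho^{-1}(B_k)=\lambda_kM$. Then
\begin{equation} \label{eq:lamp}
M=\lambda_1M\cup\lambda_2M\cup\lambda_3M\quad\text{and}\quad\lambda_3M\cap(\lambda_1M\cup\lambda_2M)=\emptyset.
\end{equation}

Each $\lambda\in\Lambda$ scales the Haar measure of $L$ by an integer power of $2$, and $\lambda_1$ scales it by $1/2$. Reducing the exponent modulo $2$ gives a homomorphism $c\colon\Lambda\to\F$ with $c(\lambda_1)=1$.

For $1/3<z<1/2$, apply Theorem~\ref{thm:point}(4) with $m(00)=3z-1$, $m(01)=m(10)=1-2z$ and $m(11)=z$. This gives a weight $\chi_z$ and a measure $\nu_z$ with
\[ \nu_z(M)=1\quad\text{and}\quad\chi_z(\lambda_1)=\chi_z(\lambda_2)=\chi_z(\lambda_3)=z. \]
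\end{construction}

\begin{notation} \label{not:lamps}
For a countable set $I$, write $L^{(I)}=\prod'_{i\in I}(L,M)$ and $\Lambda^{(I)}=\bigoplus_I\Lambda$. Write $\lambda^{(i)}$ for the copy of $\lambda\in\Lambda$ in the coordinate $i$.
\end{notation}

The system $(L^{(I)},\Lambda^{(I)})$ is minimal. For any choice of $z_i\in(1/3,1/2)$, the measure $\prod_i\nu_{z_i}$ is essentially free and is conformal for $\prod_i\chi_{z_i}$. It is the only such conformal measure up to scalars, because the indicator functions of the sets $gM^I$, $g\in\Lambda^{(I)}$, span $C_c(L^{(I)},\Z)$. We will often use two features of the topology:
\begin{enumerate}[(R1)]
\item for any affine space $Y$, each compact open subset of $Y\times L^{(I)}$ has the form $U'\times M^{I\setminus J}$, where $J$ is finite and $U'\subseteq Y\times L^J$;
\item if $i_1,i_2,\dots$ are distinct, and $l^n$ is obtained from $l\in L^{(I)}$ by replacing the coordinate $i_n$ with a point of $M$, then $l^n\to l$.
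\end{enumerate}

\section{One linear part for all $K$-groups} \label{sec:K}

In this section we show that the translation part of an affine action can encode any pair of $K$-groups.

\begin{thm} \label{thm:K}
There is a family of torsion-free affine systems $(Y_\theta,\Gamma)$, $\theta\in\F^\N$, all with the same linear part, such that every pair of countable abelian groups is isomorphic to $K_*(Y_\theta,\Gamma)$ for some $\theta$.
\end{thm}

We first show how to pass to a closed invariant subset, at the level of $K$-theory, without leaving the class of affine systems. We then find enough closed invariant subsets inside one affine system.

\subsection{Deleting an open set}

A \textit{cylinder} in an affine space $Y$ is a set $f^{-1}(0)$, where $f$ is an affine map from $Y$ to a non-zero finite vector space. Cylinders are open, and finite intersections of cylinders are cylinders.

\begin{prop} \label{prop:delete}
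Let $(Y,\Gamma)$ be a torsion-free affine system, and let $S\subsetneq Y$ be an invariant set whose complement is a union of cylinders. There are a torsion-free affine system $(Y',\Gamma')$, a surjective homomorphism $\Gamma'\to\Gamma$, and an equivariant affine surjection $\pi\colon Y'\to Y$ such that
\[ K_*(\pi^{-1}(F),\Gamma')\cong K_*(F\cap S,\Gamma) \]
for every closed invariant set $F\subseteq Y$.
\end{prop}

\begin{proof}
Choose affine maps $f_n\colon Y\to Q_n$ into non-zero finite vector spaces such that $Y\setminus S=\bigcup_nf_n^{-1}(0)$, with each map listed infinitely often. Let $\Gamma$ act on $I=\Gamma\times\N$ by left multiplication. For $i=(\gamma,n)$, put $f_i=f_n\circ\gamma^{-1}$, and let $(L_i,\Lambda_i)$ be a copy of the gate for $(Q_n,Q_n\setminus\{0\})$, with boxes $N_i(q)$. For finite $J\subseteq I$, put
\[ Y'_J=\Big\{(y,l)\in Y\times\prod_{i\in I}L_i: l_i\in N_i(f_i(y))\text{ for all }i\notin J\Big\}, \]
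and let $Y'=\bigcup_JY'_J$ and $\pi(y,l)=y$.

The condition $l_i\in N_i(f_i(y))$ defines an open affine subspace of $Y\times L_i$ which maps properly onto $Y$. So $Y'$ is the limit of the affine spaces $Y\times\prod_{i\in J}L_i$. The group $\bigoplus_i\Lambda_i$ acts coordinatewise. Since $f_{\gamma i}(\gamma y)=f_i(y)$, the group $\Gamma$ acts by $\gamma(y,l)=(\gamma y,(l_{\gamma^{-1}i})_i)$. We take $\Gamma'=(\bigoplus_i\Lambda_i)\rtimes\Gamma$.

For a locally closed set $Z\subseteq Y$, put $D(Z)=C_0(\pi^{-1}(Z))\rtimes\bigoplus_i\Lambda_i$. This is the inductive limit of the algebras
\[ D_J(Z)=C_0(Z)\otimes\bigotimes_{i\in J}\big(C_0(L_i)\rtimes\Lambda_i\big), \]
where the map $D_J(Z)\to D_{J\cup\{i\}}(Z)$ is $a\mapsto\sum_qa1_{f_i^{-1}(q)}\otimes1_{N_i(q)}$. By the K\"unneth formula, $K_0(D_J(Z))=C_c(Z,\Z)$ and $K_1(D_J(Z))=0$. By \eqref{eq:gate}, the connecting map on $K_0$ is multiplication by the indicator function of $\{y:f_i(y)\neq0\}$.

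If $Z\subseteq S$, then all these maps are the identity, because $S$ is invariant. So $C_0(Z)=D_\emptyset(Z)\to D(Z)$ is a $K$-equivalence. If $Z\cap S=\emptyset$, then for any $J$ the support of any element of $C_c(Z,\Z)$ is covered by finitely many sets $f_i^{-1}(0)$ with $i\notin J$. So $K_*(D(Z))=0$.

Now let $F$ be closed and invariant, and consider the $\Gamma$-equivariant maps
\[ D(F)\longrightarrow D(F\cap S)\longleftarrow C_0(F\cap S). \]
The first is surjective with kernel $D(F\setminus S)$. Thus both are $K$-equivalences, and Proposition~\ref{prop:down} completes the proof.
\end{proof}

\subsection{A universal family}

We need a supply of actions, not necessarily affine, of one torsion-free amenable group. Put $H=\Z\wr\Z$. The spaces below are analogues for $H$ of the boundaries of directed trees used in \cite{Wu}.

\begin{lemma} \label{lemma:graphs}
For every pair $(A_0,A_1)$ of countable abelian groups, there is an action of $H\times H$ on a totally disconnected space $X$ with $K_i(X,H\times H)\cong A_i$ for $i=0,1$.
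\end{lemma}

\begin{proof}
Let $E$ be a countable, row-finite, strongly connected directed graph, and label its edges by distinct non-zero integers. Let $X_E$ be the set of $x\in\Z^\Z$ such that $x_n=0$ for all sufficiently negative $n$, and $x_nx_{n+1}\cdots$ is an infinite path in $E$ for all sufficiently large $n$. For $x\in X_E$ and any $n$ for which this tail is a path, put
\[ Z(x,n)=\{x':x'_k=x_k\text{ for }k\leq n,\text{ and }x'_nx'_{n+1}\cdots\text{ is a path}\}. \]
Any two of these sets are nested or disjoint. They form a basis for a Hausdorff topology, in which they are compact because $E$ is row-finite. The group $H$ acts by homeomorphisms, by adding finitely supported sequences and by shifting.

Identify the infinite path space $E^\infty$ with the set of $x$ such that $x_n=0$ for $n\leq0$ and $x_1x_2\cdots$ is a path. It is open and meets every orbit. Given $x,x'\in E^\infty$ and $k\in\Z$, some element of $H$ with shift $k$ takes $x'$ to $x$ if and only if $x_n=x'_{n+k}$ for all large $n$. This element is unique, and it is constant on each basic bisection of the graph groupoid. Hence the restriction of the transformation groupoid to $E^\infty$ is the graph groupoid of \cite{KPRR}, and $K_*(X_E,H)\cong K_*(C^*(E))$.

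By \cite{Szymanski}, every pair of countable abelian groups whose second member is free is $K_*(C^*(E))$ for such a graph. Choose graphs $E_0$, $E_1$, $F_0$ and $F_1$ realising $(A_0,0)$, $(A_1,0)$, $(\Z,0)$ and $(0,\Z)$. By the K\"unneth formula, we can take $X=(X_{E_0}\times X_{F_0})\sqcup(X_{E_1}\times X_{F_1})$.
\end{proof}

Embedding $X$ in a compact vector space adds a point at infinity. To stop this point from contributing to the $K$-theory, we will replace it with a system whose $K$-theory vanishes.

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Apply Proposition~\ref{prop:delete} to the trivial group acting on a point, with $S=\emptyset$. This gives a torsion-free affine system $(Y_0,\Gamma_0)$ with $K_*(Y_0,\Gamma_0)=0$. Put $\Gamma_1=\Gamma_0\times H\times H$. Let it act on $Y_0$ through $\Gamma_0$, on $\Omega=\F^{\Gamma_1\times\N}$ by the left shift, and diagonally on $Y_1=Y_0\times\Omega$.

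Fix countably many affine maps $Y_0\to\F$ which separate points. Together with the coordinates of $\Omega$, they generate a coarser Hausdorff topology on $Y_1$, which we call the \textit{weak topology}. It has a countable basis $(C_n)_{n\in\N}$ of non-empty cylinders. Let $\Gamma_1$ act trivially on $\F^\N$, and define
\[ S=(\F^\N\times Y_1)\setminus\bigcup_{n\in\N}\bigcup_{\gamma\in\Gamma_1}\{\theta:\theta_n=1\}\times\gamma C_n. \]
Proposition~\ref{prop:delete} gives a system $(Y',\Gamma)$ and a map $\pi\colon Y'\to\F^\N\times Y_1$. Put $Y_\theta=\pi^{-1}(\{\theta\}\times Y_1)$. These spaces are the fibres of a $\Gamma$-invariant affine surjection $Y'\to\F^\N$, so the systems $(Y_\theta,\Gamma)$ all have the same linear part. Moreover,
\[ K_*(Y_\theta,\Gamma)\cong K_*(S_\theta,\Gamma_1),\qquad\text{where}\quad S_\theta=Y_1\setminus\bigcup_{\theta_n=1}\Gamma_1C_n. \]
Every weakly closed invariant subset of $Y_1$ is some $S_\theta$: take $\theta_n=1$ exactly when $C_n$ misses it. So it remains to find such a subset with given $K$-theory.

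Take $X$ from Lemma~\ref{lemma:graphs}, and let $X'=\Gamma_0\times X$ with the product action of $\Gamma_1$. Then $K_*(X',\Gamma_1)\cong K_*(X,H\times H)$. Choose a basis $(U_n)_{n\in\N}$ of compact open subsets of $X'$, and define
\[ \iota\colon X'\to\Omega,\qquad\iota(x)(\gamma,n)=1_{\gamma U_n}(x). \]
This map is equivariant. It extends to a continuous injection of the one-point compactification, sending $\infty$ to $0$. So it is a homeomorphism onto a closed subset of $\Omega\setminus\{0\}$. Fix $y_0\in Y_0$, and define a locally constant equivariant map $\kappa\colon X'\to Y_0$ by $\kappa(\gamma,x)=\gamma y_0$. Put
\[ S_X=(Y_0\times\{0\})\cup\{(\kappa(x),\iota(x)):x\in X'\}. \]
This set is invariant. It is weakly closed, because the graph of a continuous map into a Hausdorff space is closed. Its closed invariant subset $Y_0\times\{0\}$ has crossed product $(C_0(Y_0)\rtimes\Gamma_0)\otimes C^*(H\times H)$, whose $K$-theory vanishes. The complement of this subset is equivariantly homeomorphic to $X'$. Hence $K_*(S_X,\Gamma_1)\cong K_*(X',\Gamma_1)$, which is the given pair of groups.
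\end{proof}

\section{Kirchberg algebras as twisted group $C^*$-algebras} \label{sec:Kirchberg}

We now prove the first theorem from the introduction, which we restate.

\begin{thm} \label{thm:Kirchberg}
There is a countable, torsion-free, elementary amenable group $\Gamma$, acting by automorphisms on $V=\F((t))$, such that every stable UCT Kirchberg algebra is isomorphic to $C_0(V)\rtimes\Gamma$ for an affine action with this linear part, and to $C^*(\widehat V\rtimes\Gamma,\sigma)$ for a continuous $\{\pm1\}$-valued $2$-cocycle $\sigma$.
\end{thm}

An affine system becomes minimal if a dense group of translations is added to it, but this changes the $K$-theory. We avoid the change by letting copies of the lamp carry out the translations.

\begin{construction} \label{con:sharp}
Let $(Y,\Gamma)$ be a torsion-free affine system with translation space $V$. Fix a dense sequence $(v_n)$ in $V$, depending only on $V$, which contains $0$ and repeats each of its terms infinitely often. Put $I=\Gamma\times\N$, and $v_i=\bar\gamma v_n$ for $i=(\gamma,n)$. Let
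\[ Y^\sharp=Y\times L^{(I)}\quad\text{and}\quad\Gamma^\sharp=\Lambda^{(I)}\rtimes\Gamma, \]
with the action
\[ \lambda^{(i)}(y,l)=(y+c(\lambda)v_i,\ \lambda^{(i)}l),\qquad\gamma(y,l)=(\gamma y,(l_{\gamma^{-1}i})_i). \]
These formulae define an action because $v_{\gamma i}=\bar\gamma v_i$. The system $(Y^\sharp,\Gamma^\sharp)$ is torsion-free, and its linear part depends only on that of $(Y,\Gamma)$.
\end{construction}

\begin{prop} \label{prop:sharp}
The system of Construction~\ref{con:sharp} has the following properties:
\begin{enumerate}[(1)]
\item $K_*(Y^\sharp,\Gamma^\sharp)\cong K_*(Y,\Gamma)$;
\item it is minimal;
\item there are a weight $\chi^\sharp$ and a non-zero, essentially free measure $\mu^\sharp$ with $\MM(Y^\sharp,\chi^\sharp)=\R_+\mu^\sharp$; and
\item $\MM(Y^\sharp,1)=\{0\}$, and $C_0(Y^\sharp)\rtimes\Gamma^\sharp$ is a stable UCT Kirchberg algebra.
\end{enumerate}
\end{prop}

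\begin{proof}
For (1), the algebra $C_0(Y^\sharp)\rtimes\Lambda^{(I)}$ is the inductive limit of the algebras $D_J=C_0(Y\times L^J)\rtimes\Lambda^J$ over finite $J\subseteq I$. Translation by $v_i$ commutes with $\Lambda^J$, so $D_{J\cup\{i\}}=(D_J\otimes C_0(L))\rtimes\Lambda$, where $\lambda$ acts on $D_J$ through translation by $c(\lambda)v_i$. By Theorem~\ref{thm:point}(3), each connecting map is a $K$-equivalence. Hence so is the $\Gamma$-equivariant map $C_0(Y)\to C_0(Y^\sharp)\rtimes\Lambda^{(I)}$, and Proposition~\ref{prop:down} applies.

For (2), let $F$ be closed and invariant, and take $(y,l)\in F$. Given a term $v$ of the sequence $(v_n)$, choose distinct indices $i_k$ with $v_{i_k}=v$. By (R2), $\lambda_1^{(i_k)}(y,l)\to(y+v,l)$. So $F$ is invariant under a dense set of translations of $Y$, and has the form $Y\times F'$. Since $L^{(I)}$ is minimal, $F$ is empty or equal to $Y^\sharp$.

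For (3), fix $z\in(1/3,1/2)$. Let $\mu^\sharp$ be the product of a Haar measure on $Y$ with $\prod_I\nu_z$. It is conformal for a weight $\chi^\sharp$ which equals $\chi_z$ on each copy of $\Lambda$. A non-trivial element of $\Lambda^{(I)}$ has a null fixed point set. If $g\in\Lambda^{(I)}$ and $1\neq\gamma\in\Gamma$, then a fixed point of $g\gamma$ satisfies $l_i=g_il_{\gamma^{-1}i}$ with $\gamma^{-1}i\neq i$. This is a null condition because $\nu_z$ is non-atomic. So $\mu^\sharp$ is essentially free.

Now take any $\mu\in\MM(Y^\sharp,\chi^\sharp)$. Let $U$ be compact open, with $J$ as in (R1), and let $v$ be a term of $(v_n)$. Choose distinct $i_1,\dots,i_n\notin J$ with $v_{i_k}=v$. For a set $P$ of $k$ of these indices, we have
\[ \{(y,l)\in U:l_i\in\lambda_1M\text{ for all }i\in P\}=\Big(\prod_{i\in P}\lambda_1^{(i)}\Big)(U+kv), \]
and this set has measure $z^k\mu(U+kv)$. By inclusion and exclusion, the set of points of $U$ for which none of $l_{i_1},\dots,l_{i_n}$ lies in $\lambda_1M$ has measure
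\begin{multline*}
\sum_{k=0}^n\binom nk(-z)^k\mu(U+kv)\\
=(1-z)^n\,\frac{\mu(U)+\mu(U+v)}2+(1+z)^n\,\frac{\mu(U)-\mu(U+v)}2.
\end{multline*}
This is non-negative for every $n$, which forces $\mu(U)\geq\mu(U+v)$. Replacing $U$ with $U+v$ gives equality. By density, $\mu$ is invariant under all translations of $Y$. It is therefore the product of Haar measure with a conformal measure on $L^{(I)}$, and so is a multiple of $\mu^\sharp$.

For (4), take $U$ and $J$ as in (R1), and choose $i\notin J$ with $v_i=0$. By \eqref{eq:lamp}, $\lambda_1^{(i)}U$ and $\lambda_3^{(i)}U$ are disjoint subsets of $U$. Hence every invariant Radon measure is zero. The action is minimal and topologically free by (2) and (3), so the crossed product is a UCT Kirchberg algebra by the criteria in Section~\ref{subsec:crossed}. The space $Y^\sharp$ is not compact, since $\Gamma^\sharp$ is amenable and has no invariant probability measure. So the crossed product is non-unital, and hence stable \cite{Zhang}.
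\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kirchberg}]
Apply Construction~\ref{con:sharp} to the systems of Theorem~\ref{thm:K}. The systems $(Y_\theta^\sharp,\Gamma^\sharp)$ share one linear part. By Proposition~\ref{prop:sharp} and the Kirchberg--Phillips theorem, their crossed products exhaust the stable UCT Kirchberg algebras. Proposition~\ref{prop:Fourier}(1) provides the cocycles.

The common translation space is the direct sum of a compact open subspace and a discrete complement. It is neither compact nor discrete, so these summands are isomorphic to $\prod_\N\F$ and $\bigoplus_\N\F$. Their direct sum is isomorphic to $\F((t))$.
\end{proof}

\begin{coro} \label{coro:iff}
For a Kirchberg algebra $A$, the following are equivalent:
\begin{enumerate}[(1)]
\item $A$ is stable and satisfies the UCT;
\item $A\cong C^*(G,\sigma)$ for an amenable group $G$ and a Borel $2$-cocycle $\sigma$;
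\item $A$ is a direct summand of $C^*(G)$ for an amenable group $G$.
\end{enumerate}
\end{coro}

\begin{proof}
Theorem~\ref{thm:Kirchberg} shows that (1) implies (2). The central extension of $G$ by $\T$ defined by $\sigma$ is amenable, and its $C^*$-algebra is $\bigoplus_{n\in\Z}C^*(G,\sigma^n)$. So (2) implies (3).

Assume (3). The algebra $C^*(G)$ satisfies the UCT \cite{Tu}, and so does its direct summand $A$. If $A$ were unital, it would be generated by a norm-continuous unitary representation of $G$. By amenability, the conjugation action would fix a state, and this state would be tracial. A Kirchberg algebra has no tracial state, so $A$ is non-unital, and hence stable \cite{Zhang}.
\end{proof}

\section{A construction of all stable classifiable algebras with zero pairing} \label{sec:traces}

This last section proves the main theorem.

\begin{thm} \label{thm:main}
There is a second countable amenable locally compact group $G$ such that every stable classifiable $C^*$-algebra with zero pairing is isomorphic to $C^*(G,\sigma)$ for some continuous $2$-cocycle $\sigma\colon G\times G\to\T$.
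\end{thm}

In Section~\ref{subsec:simplex} we construct one affine system whose conformal measures run through all simplices as the weight varies. In Section~\ref{subsec:skew} we convert conformal measures into the traces of a classifiable algebra.

\subsection{Prescribing the conformal measures} \label{subsec:simplex}

Put $Q_n=\F^n$. We regard a function $m_n\colon Q_n\times Q_{n+1}\to[0,\infty)$ as a matrix, and call it \textit{stochastic} if $\sum_pm_n(p,q)=1$ for all $q$. It then defines an affine map $\Prob(Q_{n+1})\to\Prob(Q_n)$.

\begin{lemma} \label{lemma:simplex}
Every metrisable Choquet simplex $\Delta$ is affinely homeomorphic to $\varprojlim(\Prob(Q_n),m_n)$ for some stochastic matrices $m_n$ with strictly positive entries.
\end{lemma}

\begin{proof}
By \cite{LL}, $\Delta$ is the inverse limit of a sequence of finite-dimensional simplices under affine maps. After inserting one-point simplices at the start and repeating terms, we may assume that the $n$th simplex has at most $2^n$ vertices. It is then an affine retract of $\Prob(Q_n)$. Hence $\Delta\cong\varprojlim(\Prob(Q_n),m'_n)$ for some stochastic matrices $m'_n$.

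Put $m_n(p,q)=(1-2^{-n})m'_n(p,q)+4^{-n}$. These matrices are stochastic. Stochastic matrices are contractions for the $\ell^1$-norm, and $\|m_n-m'_n\|\leq2^{1-n}$. So for $(x_n)$ in the first inverse limit, the limits $\lim_km_n\cdots m_{k-1}x_k$ exist uniformly in $(x_n)$ and lie within $2^{2-n}$ of $x_n$. They define a continuous affine map between the two inverse limits. Exchanging the roles of $m_n$ and $m'_n$ gives its inverse.
\end{proof}

\begin{prop} \label{prop:simplex}
There is a minimal, topologically free affine system $(T,\Theta)$ with $K_*(T,\Theta)\cong(\Z,0)$ and the following property. For every metrisable Choquet simplex $\Delta$ there is a weight $\chi_\Delta$ such that $\MM(T,\chi_\Delta)$ is the cone with base $\Delta$, and all its elements are essentially free.
\end{prop}

\begin{proof}
Let $(L_n,\Lambda_n)$ be the gate for $(Q_n\times Q_{n+1},\{(0,0)\})$, with boxes $N_n(p,q)$. Put
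\begin{align*}
T_n&=Q_1\times\dots\times Q_n\times L_1\times\dots\times L_{n-1},\\
\Theta_n&=Q_1\times\dots\times Q_{n-1}\times\Lambda_1\times\dots\times\Lambda_{n-1}.
\end{align*}
Each $Q_k$ with $k<n$ acts on itself by translation, and the coordinate $q_n\in Q_n$ is fixed by $\Theta_n$. Let $O_n\subseteq T_{n+1}$ be defined by the condition $l_n\in N_n(q_n,q_{n+1})$. It is $\Theta_n$-invariant, and forgetting $(q_{n+1},l_n)$ makes $(T_{n+1},\Theta_{n+1})$ an enlargement of $(T_n,\Theta_n)$. Let $(T,\Theta)$ be the limit.

The group $\Theta_{n+1}$ acts minimally on each fibre of $T_{n+1}\to Q_{n+1}$. The preimage in $O_n$ of a non-empty open subset of $T_n$ meets every one of these fibres. So a non-empty invariant open subset of $T$ contains $\widetilde T_{n+1}$ for all large $n$, and the action is minimal.

The algebra $C_0(T_n)\rtimes\Theta_n$ is a matrix algebra over $C(Q_n)\otimes\bigotimes_{k<n}(C_0(L_k)\rtimes\Lambda_k)$. Its $K$-theory is $(\Z^{Q_n},0)$, and the connecting matrix has entries $[1_{N_n(p,q)}]$. By \eqref{eq:gate}, the entry at $(0,0)$ is $1$ and all others are $0$. So $K_*(T,\Theta)\cong(\Z,0)$.

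Given $\Delta$, take $m_n$ from Lemma~\ref{lemma:simplex}. Theorem~\ref{thm:point}(4) gives weights $\chi_n$ on $\Lambda_n$ and measures $\nu_n$ with $\nu_n(N_n(p,q))=m_n(p,q)$. Let $\chi_\Delta$ equal $\chi_n$ on $\Lambda_n$ and be trivial on each $Q_n$. By Remark~\ref{rmk:products}, a conformal measure on $T_n$ is the product of counting measure on $Q_1\times\dots\times Q_{n-1}$, an arbitrary measure $x_n$ on $Q_n$, and $\nu_1\times\dots\times\nu_{n-1}$. All these measures are essentially free. They are compatible with the enlargements exactly when $x_n=m_nx_{n+1}$. Hence $\MM(T,\chi_\Delta)=\varprojlim(\R_+^{Q_n},m_n)$, which is the cone with base $\Delta$. The existence of these measures also gives topological freeness.
\end{proof}

\subsection{From conformal measures to traces} \label{subsec:skew}

If $\mu$ is $\chi$-conformal, then $\mu\times e^{-x}dx$ is an invariant measure on $Y\times_\chi\R$. In general there are others, coming for instance from the weights $\chi^\beta$ with $\beta\neq1$. One more sequence of lamps excludes them, and also provides minimality and $\ZZ$-stability. Fix a sequence $(z_n)$ in $(1/3,1/2)$ which accumulates at both endpoints.

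\begin{prop} \label{prop:skew}
Let $(Y,\Gamma)$ be a minimal, topologically free affine system, and let $\chi$ be a weight for which all conformal measures are essentially free. Put $Y'=Y\times L^{(\N)}$, $\Gamma'=\Gamma\times\Lambda^{(\N)}$ and $\chi'=\chi\times\prod_n\chi_{z_n}$. Then
\[ B=C_0(Y'\times_{\chi'}\R)\rtimes\Gamma' \]
is classifiable and has zero pairing. Moreover, $K_i(B)\cong K_{1-i}(Y,\Gamma)$ for $i=0,1$, and $\widetilde T(B)\cong\MM(Y,\chi)$ as topological cones.
\end{prop}

\begin{proof}
We begin with $K$-theory. By the Fourier transform, $B$ is the crossed product of $C_0(Y')\rtimes\Gamma'$ by the flow $fu_\gamma\mapsto\chi'(\gamma)^{is}fu_\gamma$. Theorem~\ref{thm:point}(3) gives $K_*(Y',\Gamma')\cong K_*(Y,\Gamma)$, so the formula for $K_i(B)$ follows from the Connes--Thom isomorphism \cite{Connes}.

Next we prove simplicity. The action on $Y'$ is minimal and topologically free, so the action on $Y'\times\R$ is topologically free. Let $F\subseteq Y'\times\R$ be closed and invariant, and take $(y,l,x)\in F$. For large $n$ we have $l_n\in M$, and then $l_n\in\lambda_{k_n}M$ for some $k_n\in\{1,2,3\}$ by \eqref{eq:lamp}. Both $\lambda_1^{(n)}$ and $(\lambda_{k_n}^{(n)})^{-1}$ keep the $n$th coordinate in $M$, and they change $x$ by $\log z_n$ and $-\log z_n$ respectively. Passing to subsequences and using (R2), we see that $F$ is invariant under translation of $\R$ by $\pm\log2$ and $\pm\log3$. These numbers generate a dense subgroup, so $F=F'\times\R$ for a closed invariant set $F'\subseteq Y'$. Thus the action is minimal, and $B$ is simple.

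For $\ZZ$-stability, put $R=\lambda_2^{-1}(\lambda_2M\setminus\lambda_1M)$. This is a non-empty, proper, compact open subset of $M$. By \eqref{eq:lamp},
\[ M=\lambda_1R\sqcup\lambda_2R\sqcup\lambda_3R\sqcup\lambda_1(M\setminus R)\sqcup\lambda_3(M\setminus R). \]
Hence the elements
\[ u_{\lambda_j}1_Ru_{\lambda_k}^*\quad(j,k\in\{1,2,3\})\qquad\text{and}\qquad u_{\lambda_j}1_{M\setminus R}u_{\lambda_k}^*\quad(j,k\in\{1,3\}) \]
are matrix units for a copy of $M_3(\C)\oplus M_2(\C)$ with unit $1_M$. They involve only the group elements $\lambda_j\lambda_k^{-1}$. These lie in the kernel of every $\chi_z$, and so act trivially on $\R$.

Write $\N$ as an increasing union of sets $J_n$ with each $J_{n+1}\setminus J_n$ infinite, and define $B_n$ like $B$, using only the lamps indexed by $J_n$. Then $B=\varinjlim B_n$. Using the matrix units at the lamps in $J_{n+1}\setminus J_n$, we can factor the connecting map as
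\[ B_n\to B_n\otimes\big(M_3(\C)\oplus M_2(\C)\big)^{\otimes\infty}\to B_{n+1}. \]
The infinite tensor power is approximately divisible, and hence $\ZZ$-stable \cite{TW2}. So $B$ is an inductive limit of separable $\ZZ$-stable algebras, and is $\ZZ$-stable \cite{TW1}. It follows that $B$ is classifiable.

We now compute the traces. Let $\omega$ be an invariant Radon measure on $Y'\times\R$. Fix a compact open set $U\subseteq Y'$ and $g\in C_c(\R)_+$, and consider the continuous function
\[ h(r)=\int1_U(y)\,g(x-r)\,d\omega(y,x). \]
By (R1) and \eqref{eq:lamp}, for all large $n$ the three sets $\lambda_k^{(n)}U$ have union $U$, and two of them are disjoint. By invariance, replacing $U$ with any one of them changes the integral to $h(r-\log z_n)$. Therefore
\[ 2h(r-\log z_n)\leq h(r)\leq3h(r-\log z_n). \]
Let $z_n\to1/2$ in the first inequality and $z_n\to1/3$ in the second. For $\tilde h(r)=e^rh(r)$, we obtain
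\[ \tilde h(r+\log2)\leq\tilde h(r)\quad\text{and}\quad\tilde h(r-\log3)\leq\tilde h(r)\qquad\text{for all }r\in\R. \]
The numbers $a\log2-b\log3$ with $a,b\in\N$ are dense in $\R$, so $\tilde h$ is constant.

This holds for all $U$ and $g$, so $e^x\omega$ is invariant under translations of $\R$. Thus $\omega=\mu'\times e^{-x}dx$ for a Radon measure $\mu'$ on $Y'$, and the invariance of $\omega$ says that $\mu'$ is $\chi'$-conformal. By Remark~\ref{rmk:products}, the invariant measures are exactly
\[ \mu\times\prod_n\nu_{z_n}\times e^{-x}dx,\qquad\mu\in\MM(Y,\chi). \]
They are all essentially free, so Lemma~\ref{lemma:traces} gives a linear bijection $\widetilde T(B)\to\MM(Y,\chi)$. It is continuous, because $C_c(Y'\times\R)$ lies in the Pedersen ideal. If the cones are non-zero, normalising at a fixed non-zero positive function in $C_c(Y'\times\R)$ gives a base of each. The base of $\widetilde T(B)$ is compact, so the bijection is a homeomorphism.

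Finally, the translations of $\R$ commute with $\Gamma'$ and induce a flow $\beta$ on $B$. With a suitable choice of direction, the description above gives $\tau\circ\beta_s=e^{-s}\tau$ for every trace $\tau$. Each $\beta_s$ is homotopic to the identity, so it acts trivially on $K_0(B)$. Hence every trace vanishes on $K_0(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(Y_\theta,\Gamma)$ be the family of Theorem~\ref{thm:K}, and let $(T,\Theta)$ be the system of Proposition~\ref{prop:simplex}. Let the discrete vector space $P=\bigoplus_\N\F$ act on itself by translation, so that $c_0(P)\rtimes P\cong\KK$. The product systems
\[ \big(Y_\theta^\sharp\times T\times P\times L^{(\N)},\ \Gamma^\sharp\times\Theta\times P\times\Lambda^{(\N)}\big) \]
all have the same linear part. Let $G_0$ be the group that it determines in Proposition~\ref{prop:Fourier}, and put $G=G_0\times\R$.

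Let $A$ be a stable classifiable $C^*$-algebra with zero pairing. Choose $\theta$ with $K_i(Y_\theta,\Gamma)\cong K_{1-i}(A)$ for $i=0,1$, and put $Y=Y_\theta^\sharp\times T\times P$. The product action on $Y$ is minimal and topologically free. By Propositions~\ref{prop:sharp} and \ref{prop:simplex} and the K\"unneth formula, it has the same $K$-theory as $(Y_\theta,\Gamma)$.

If $A$ has a non-zero trace, let $\Delta$ be a simplex which is a base of $\widetilde T(A)$, and take $\chi=\chi^\sharp\times\chi_\Delta\times1$. By Remark~\ref{rmk:products} and Propositions~\ref{prop:sharp}(3) and \ref{prop:simplex}, we have $\MM(Y,\chi)\cong\widetilde T(A)$, and all conformal measures are essentially free. If $A$ has no non-zero trace, take $\chi=1$. Then $\MM(Y,\chi)=\{0\}$ by Proposition~\ref{prop:sharp}(4).

In either case, the algebra $B$ of Proposition~\ref{prop:skew} is classifiable, has zero pairing, and has the same $K$-groups and cone of traces as $A$. It is stable, because $c_0(P)\rtimes P$ is a tensor factor. Theorem~\ref{thm:classification} gives $A\cong B$, and Proposition~\ref{prop:Fourier}(2) gives $B\cong C^*(G,\sigma)$ for a continuous $2$-cocycle $\sigma$.
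\end{proof}

\end{document}
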